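\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\F}{\mathbb F}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fq}{\mathfrak q}
\newcommand{\cO}{\mathcal O}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\bG}{\mathbf G}
\newcommand{\bB}{\mathbf B}
\newcommand{\bN}{\mathbf N}
\newcommand{\bH}{\mathbf H}
\newcommand{\bM}{\mathbf M}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\wh}{\widehat}
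\newcommand{\ov}{\overline}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fract}{Fract}

\begin{document}

\title[On the $T$-primes of quantizations]
{On the $T$-prime ideals of quantizations of Poisson varieties with attractive $T$-leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a torus $\T$ act on an affine Poisson variety $X$ by Poisson isomorphisms. We call $X$
attractive if at every point some element of the isotropy acts on the conormal space of the
$\T$-leaf with eigenvalues of positive real part. We prove that this first order condition implies
the $\T$-equivariant orbit method for \emph{every} equivariant deformation quantization of $X$.
The $\T$-prime ideals are completely prime, they correspond bijectively and in reverse order to the
closures of the $\T$-leaves, and the quotients quantize these closures when the latter are normal.
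The Goodearl--Letzter strata are tori whose dimensions are bounded in terms of the leaf
stabilizers. We apply the theory to the Poisson structures of Lu and Mouquin on products of flag
varieties and related spaces. The $\T$-primes of their quantizations are indexed by extended
Richardson varieties and by extended double Bruhat cells of semi-simple conjugacy classes.
\end{abstract}
\maketitle

\section{Introduction and statements of results}

\subsection{Introduction}\label{ss-intro}
Let $\T$ be a complex algebraic torus acting on an affine Poisson variety $X$ by Poisson
isomorphisms. The algebra $R=\C[X]=\bigoplus_\chi R_\chi$ is then graded by the characters of $\T$.
By a \emph{quantization} of $X$ we mean a graded $\C[[\hbar]]$-algebra $A=\bigoplus_\chi A_\chi$,
with every $A_\chi$ torsion-free and $\hbar$-adically separated and complete, together with a graded
isomorphism $A/\hbar A\cong R$ under which $\hbar^{-1}[\,,\,]$ induces the Poisson bracket. If
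$\dim R_\chi<\infty$, the condition on $A_\chi$ says that it is free of finite rank. Let
$K=\C((\hbar))$ and $A_K=A[\hbar^{-1}]$. The \emph{$\T$-primes} of $A$ are the graded prime ideals
of $A_K$, which we identify with the graded prime ideals of $A$ not containing $\hbar$. For an ideal
$P$ of $A$, let $\ov P$ be its image in $R$, and let $V(P)\subset X$ be the zero set of $\ov P$.

The orbit method for quantized coordinate rings \cite{BG, Go} predicts that $\T$-primes match
$\T$-leaves, i.e., $\T$-orbits of symplectic leaves. This has been established family by family:
for quantum groups by Hodges--Levasseur and Joseph \cite{HL, J}, for quantum Schubert cells by
M\'eriaux--Cauchon and Yakimov \cite{MC, Y1}, the latter building on Gorelik \cite{Gor}, and for
quantum partial flag varieties by Yakimov \cite{Y2}. These proofs use the representation theory of
$U_q(\mathfrak g)$ or a presentation as an iterated Ore extension. In \cite{LM}, Lu and Mouquin
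found the $T$-leaves and leaf stabilizers of four series of Poisson manifolds built from flag
varieties. They proposed the problem of matching these data with the Goodearl--Letzter partitions
of the spectra of quantizations.

Some hypothesis is needed for such a correspondence. A zero of a Poisson structure need not deform
to a character of its Kontsevich star product \cite{W}. Even on $\C^3$, and with finitely many
$\T$-leaves, a leaf can disappear under quantization (Example \ref{ex-fail}).

In this paper we show that one condition on the linearization of the Poisson structure and of the
$\T$-action is sufficient. It implies that there are finitely many $\T$-leaves, and that they
correspond to the $\T$-primes of every quantization of $X$. No generators, relations, or Hopf
symmetry of the quantization are used. We then check the condition for the manifolds of Lu and
Mouquin.

We work throughout with a formal parameter, whereas several of the results quoted above hold for
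every $q$ that is not a root of unity. We determine the inclusions between $\T$-primes, but not
those between arbitrary primes in different strata, which are the subject of Goodearl's
homeomorphism conjecture \cite{Go}.

\subsection{Quantizations related to flag varieties}\label{ss-flags}
Let $G$ be a simply connected complex semi-simple group with opposite Borel subgroups $B$ and $B_-$,
maximal torus $T=B\cap B_-$, and Weyl group $W$. Let $\ast$ be the Demazure product on $W$. The
Poisson manifolds of \cite{LM} are
\[
F_n=G\times_B\cdots\times_B G/B,\qquad \widetilde F_n=G\times_B\cdots\times_B G
\qquad(n\text{ factors}),
\]
and their analogs $\F_n$ and $\widetilde\F_n$ for the pair $(G\times G,\,B\times B_-)$. For a
conjugacy class $C$ in $G$, let $\widetilde\F_{n,C}\subset\widetilde\F_n$ be the preimage of
$\Omega_C=\{(g,h): gh^{-1}\in C\}$ under the multiplication map.

Let $Z$ be one of $F_n$, $\F_n$, $\widetilde F_n$, or $\widetilde\F_{n,C}$ with $C$ semi-simple. As
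a variety, $Z$ is a product of flag varieties and at most one affine factor. Replacing each flag
variety by the corresponding principal affine space gives a principal torus bundle $Y\to Z$, to which
the Poisson structure lifts (\S\ref{ss-series}). The multi-homogeneous coordinate ring $\C[Y]$ is
graded by a torus $\T$, the product of the structure group with $T$ in the first two cases and with
$T\times T$ in the last two. A $\T$-prime is called \emph{relevant} if it contains none of the
irrelevant ideals of the multi-grading (see \S\ref{ss-general}). For $Z=F_n$, a quantization of
$\C[Y]$ was constructed by Mouquin \cite{Mo}.

\begin{theorem}\label{th-series}
Let $A$ be any quantization of $X=\Spec\C[Y]$. Then $P\mapsto V(P)$ is an order-reversing
isomorphism from the poset of relevant $\T$-primes of $A$ to that of the closures in $X$ of the
preimages of the $T$-leaves of $Z$. The relevant $\T$-primes are completely prime, and they are
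indexed by

1) the pairs $(\bu,w)\in W^n\times W$ with $w\le u_1\ast\cdots\ast u_n$, if $Z=F_n$;

2) the triples $(\bu,\bv,w)\in W^n\times W^n\times W$ with
$w\le(v_1\ast\cdots\ast v_n)^{-1}\ast u_1\ast\cdots\ast u_n$, if $Z=\F_n$;

3) the pairs $(\bu,v)\in W^n\times W$, if $Z=\widetilde F_n$;

4) the pairs $(\bu,\bv)\in W^n\times W^n$, if $Z=\widetilde\F_{n,C}$.
\end{theorem}

We do not treat the $T$-leaves of $\widetilde\F_n$ that lie over non-semi-simple classes.

The manifold $F_n$ is the disjoint union of the extended Bruhat cells $B\bu B/B$, $\bu\in W^n$,
which are affine spaces and Poisson submanifolds. When the bilinear form on $\mathfrak g$ is
suitably scaled, they have quantizations by iterated Ore extensions, due to Mi \cite{EL, Mi}.

\begin{theorem}\label{th-cell}
Let $A$ be any quantization of the $T$-Poisson variety $B\bu B/B$.

1) The poset of $T$-primes of $A$ is isomorphic to the Bruhat interval
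$\{w: w\le u_1\ast\cdots\ast u_n\}$. The prime $P_w$ indexed by $w$ is completely prime, and
$V(P_w)$ is the closure of the extended Richardson variety $R^{\bu}_w$;

2) The Goodearl--Letzter stratum of $P_w$ is a torus of dimension at most
\[
\dim\ker(1+u_1\cdots u_nw^{-1}),
\]
with equality if $A$ is the weightwise completion of Mi's quantization.
\end{theorem}

For $n=1$ and the De Concini--Kac--Procesi algebras, the corresponding statements are proved in
\cite{MC, Y1} and in \cite{BCL, Y3}. Theorems \ref{th-series} and \ref{th-cell} are proved in
\S\ref{ss-proofs}.

\subsection{General theory}\label{ss-general}
Let $X$, $R$, and $\T$ be as in \S\ref{ss-intro}. The variety $X$ may be singular. For $x$ in the Lie
algebra $\ft$ of $\T$, let $\partial_x$ be the derivation acting by $\chi(x)$ in weight $\chi$, and
consider the Lie algebra of vector fields
\[
\fa=\{\partial_x+\{f,\cdot\}:\ x\in\ft,\ f\in R\}.
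\]
For $y\in X$, let $\fa(y)\subset T_yX$ be the space of their values at $y$, and let
$\cN_y\subset T^*_yX$ be its annihilator. Every $\xi\in\fa$ with $\xi(y)=0$ acts linearly on
$T_y^*X$ and preserves $\cN_y$.

\begin{definition}\label{de-attr}
We say that $X$ is \emph{attractive at $y$} if there exists $\xi\in\fa$ with $\xi(y)=0$ such that
all eigenvalues of $\xi$ on $\cN_y$ have positive real part.
\end{definition}

The name is taken from the attractive slices of Mars and Springer \cite{MS}.

In order to include multi-homogeneous coordinate rings, fix a finite set $\Gamma$, possibly empty,
of co-characters $\gamma$ of $\T$ such that $R_\chi=0$ whenever $\chi(\gamma)<0$. Define the ideals
\[
R_{\gamma>0}=\bigoplus_{\chi(\gamma)>0}R_\chi,\qquad A_{\gamma>0}=\bigoplus_{\chi(\gamma)>0}A_\chi .
\]
The zero set of $R_{\gamma>0}$ is the fixed locus $X^\gamma$ of $\gamma$. Let
$X^\circ=X\setminus\bigcup_{\gamma\in\Gamma}X^\gamma$, and call a $\T$-prime \emph{relevant} if it
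contains no $A_{\gamma>0}$ with $\gamma\in\Gamma$. If $\Gamma=\emptyset$, then $X^\circ=X$ and every
$\T$-prime is relevant.

\begin{theorem}\label{th-main}
Suppose that $X$ is attractive at every point of $X^\circ$, and let $A$ be any quantization of $X$.

1) $X^\circ$ has finitely many $\T$-leaves, and they are locally closed subvarieties;

2) For every $\T$-leaf $L\subset X^\circ$ there is a unique $\T$-prime $P_L$ with $V(P_L)=\ov L$. The
ideals $P_L$ are completely prime, and they are exactly the relevant $\T$-primes of $A$;

3) $P_L\subset P_{L'}$ if and only if $L'\subset\ov L$;

4) The ideal $\ov{P_L}$ agrees with the ideal of $\ov L$ away from the non-normal locus of $\ov L$.
In particular, if $\ov L$ is normal, then $A/P_L$ is a quantization of $\ov L$.
\end{theorem}

The \emph{stratum} of $P_L$ is the set of prime ideals of $A_K$ whose largest graded subideal is
$P_L$. The \emph{leaf stabilizer} $\ft_L$ is the set of all $x\in\ft$ such that $\partial_x$ is
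tangent to the symplectic leaf through $y\in L$. By a lemma of Knutson \cite[\S2.2]{LM}, it does not
depend on $y$.

\begin{theorem}\label{th-strata}
In the setting of Theorem \ref{th-main}, let $L\subset X^\circ$ be a $\T$-leaf.

1) The stratum of $P_L$ is homeomorphic to the torus $\Spec K[\Lambda]$, where $\Lambda$ is a group
of characters of $\T$ that vanish on $\ft_L$;

2) Suppose that $\Fract(A/P_L)$ contains non-zero homogeneous fractions $z_1,\dots,z_d$ with
$z_iz_j=e^{b_{ij}\hbar}z_jz_i$, $b_{ij}\in\mathbb Z$, and that the division $K$-algebra they generate
contains the images of homogeneous lifts to $A$ of a set of generators of $R$. Then $\ft_L$ is
exactly the annihilator of $\Lambda$, and the stratum has dimension $\dim\ft/\ft_L$.
\end{theorem}

The bound in 1) can be strict, since a cocycle twist of order $\hbar^2$ can shrink the center
without changing the Poisson structure.

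The proof of Theorem \ref{th-main} goes as follows. A vector field $\xi$ as in Definition
\ref{de-attr} lifts to a derivation of $A$ that preserves all $\T$-primes. In the completion of $A$
at $y$, its non-zero eigenvalues span an ideal, and the quotient is a quantization of the formal
neighborhood of $y$ in its leaf $L$. We define $P_L$ to be the kernel of the map from $A$ to this
quotient. The main difficulty is that the construction is formal, so that $P_L$ could a priori be
too small. We show that the obstructions are rational functions on $\ov L$ with poles along the
boundary. Attractiveness \emph{at the boundary} excludes such poles, because they would produce
eigenvalues of negative real part.

The idea of studying ideals of a quantization through its completion at a point is due to Losev
\cite{Lo}. For Poisson varieties with finitely many symplectic leaves, the irreducibility of the
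variety of a primitive ideal was proved by Ginzburg \cite{Gi}, and the finiteness of the set of
primes by Losev \cite{Lo}. In that setting a leaf may carry no prime ideal, or several.

\subsection{Notation}
For $y\in X$, $\fm_y\subset R$ is the maximal ideal. For an irreducible subvariety $L$, we write
$\ov L$ for its closure in $X$, $I_L$ for the ideal of $\ov L$, $R_L=R/I_L$, and $\wh\cO_{L,y}$ for
the completed local ring of $L$ at $y$. Ideals are two-sided and modules are left modules unless
stated otherwise. An ideal $P\subset A$ is \emph{saturated} if $A/P$ has no $\hbar$-torsion. We use
the following results of Seidenberg \cite{S1, S2}. A derivation of a finitely generated commutative
$\C$-algebra that preserves an ideal also preserves its minimal primes. A derivation of a finitely
generated domain preserves the ideal of the singular locus and extends to the normalization.

\section{Attractive $\T$-leaves}\label{sec-leaves}
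In \S\ref{sec-leaves}--\S\ref{sec-primes} we assume that $X$ is attractive at every point of
$X^\circ$.

\subsection{Finiteness}
Call a smooth irreducible locally closed subvariety $L\subset X$ \emph{transitive} if $I_L$ is
$\fa$-stable and $\fa(y)=T_yL$ for all $y\in L$.

\begin{lemma}\label{le-trans}
Let $L$ be transitive and let $y\in L$.

1) Every non-zero $\fa$-stable subspace of $\wh\cO_{L,y}$ contains a unit;

2) The zero set of an $\fa$-stable ideal of $R$ either contains $L$ or is disjoint from $L$;

3) The natural map $I_L/\fm_yI_L\to\cN_y$ is an isomorphism.
\end{lemma}

\begin{proof}
If $g$ vanishes to order exactly $k>0$, then $\eta(g)$ vanishes to order exactly $k-1$ for some
$\eta\in\fa$, because $\fa(y)=T_yL$. This proves 1). Applying 1) to the image of the ideal gives 2).
Part 3) is the conormal sequence, which is split exact because $L$ is smooth.
\end{proof}

\begin{proposition}\label{pr-finite}
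$X^\circ$ is a finite disjoint union of transitive subvarieties, and these are its $\T$-leaves.
\end{proposition}

\begin{proof}
Let $S\subset X$ be a closed irreducible subvariety that meets $X^\circ$ and has $\fa$-stable ideal.
Let $L_S$ be the dense open subset of $S\cap X^\circ$ on which $S$ is smooth and $\dim\fa(y)$ takes
its maximal value $d$. On $L_S$ the Lie algebra $\fa$ spans an involutive subbundle of the tangent
bundle. If $d<\dim S$, then near any $y\in L_S$ there is a holomorphic function $z$ on $L_S$ that is
killed by $\fa$ and has $d_yz\neq0$. The covector $d_yz$ lies in the image of $\cN_y$ in $T^*_yS$ and
is killed by every $\xi\in\fa$ vanishing at $y$. This contradicts attractiveness, so $L_S$ is
transitive.

The ideal generated by the $d\times d$ determinants $\det(\eta_i(a_j))$, with $\eta_i\in\fa$ and
$a_j\in R$, is $\fa$-stable. So are the ideals $R_{\gamma>0}$. Hence the irreducible components of
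$S\setminus L_S$ have $\fa$-stable ideals. By induction on the dimension, starting with the
components of $X$, finitely many $L_S$ cover $X^\circ$. If $L_S$ meets $L_{S'}$, then $S=S'$ by
Lemma \ref{le-trans}. The $L_S$ are thus disjoint connected integral manifolds of the distribution
$y\mapsto\fa(y)$. They are preserved by its local flows, so they are the $\T$-leaves.
\end{proof}

From now on a \emph{leaf} is a $\T$-leaf in $X^\circ$.

\subsection{Adapted vector fields}
Let $L$ be a leaf and $y\in L$. We call $\xi\in\fa$ \emph{adapted to $y$} if it is as in Definition
\ref{de-attr} and also acts by zero on $T_y^*L$.

\begin{lemma}\label{le-adapted}
Adapted vector fields exist at every $y\in X^\circ$.
\end{lemma}

\begin{proof}
Let $\xi=\partial_x+\{f,\cdot\}$ be as in Definition \ref{de-attr}. Since $\xi(y)=0$, we have
$x\in\ft_L$. So $\xi|_L$ is a Poisson vector field tangent to all symplectic leaves in $L$, and these
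leaves have constant dimension. By the Poincar\'e lemma with parameters, $\xi|_L=\{g,\cdot\}$ near
$y$ for a holomorphic function $g$ on $L$ that vanishes on a transversal through $y$ to the
symplectic leaves. As $\xi(y)=0$, also $d_yg=0$. Choose $g'\in\fm_y^2$ such that $g'|_L-g$ vanishes
to order three at $y$. Then $\xi-\{g',\cdot\}$ acts by zero on $T_y^*L$. It acts on $\cN_y$ as $\xi$
does, because $\{\fm_y^2,I_L\}\subset\fm_yI_L$.
\end{proof}

\section{Quantizations near an attractive leaf}\label{sec-local}
Fix a quantization $A$ of $X$ and put $A_n=A/\hbar^nA$. Let $\tilde\fa$ be the set of derivations
$\partial_x+\hbar^{-1}\ad a$ of $A$, where $x\in\ft$ and $a\in A$. It maps onto $\fa$, and it
preserves every saturated graded ideal.

\subsection{Completions}

\begin{lemma}\label{le-noeth}
The ring $A$ is noetherian, and the homogeneous components of a graded one-sided ideal are
$\hbar$-adically closed.
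\end{lemma}

\begin{proof}
Let $J$ be a graded left ideal. The associated graded ring of $A$ for the $\hbar$-adic filtration is
the noetherian ring $R[\hbar]$. Choose homogeneous $a_1,\dots,a_k\in J$ whose initial forms generate
$\operatorname{gr}J$. By successive approximation and the completeness of the weight spaces, every
element of the closure of $J_\chi$ lies in $\sum Aa_i$. So $J$ is finitely generated and $J_\chi$ is
closed. The same holds for right ideals. Finally, a $\mathbb Z^m$-graded ring whose graded one-sided
ideals are finitely generated is noetherian \cite{CQ}.
\end{proof}

Let $y\in X$, and let $\fM\subset A$ be the preimage of $\fm_y$. For a finitely generated $A$-module
$M$ killed by a power of $\hbar$, put $\wh M=\varprojlim M/\fM^kM$. The following version of the
Artin--Rees lemma is of a standard kind (compare \cite{Lo}).

\begin{lemma}\label{le-AR}
If $M'\subset M$ are such modules, then the $\fM$-adic topology of $M$ induces that of $M'$.
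Consequently, the functor $M\mapsto\wh M$ is exact.
\end{lemma}

\begin{proof}
Suppose that $\hbar^nM=0$. In $A_n$ put $\Phi^k=\sum_{i\ge0}\hbar^i\fM^{k-2i}$, where non-positive
powers of $\fM$ are the unit ideal. Then $\fM^k\subset\Phi^k\subset\fM^{\lceil k/2\rceil}$. The Rees
ring $\bigoplus_{k\geq 0}\Phi^kt^k$ is generated over $A_n$ by $\hbar t$, $\hbar t^2$, and the
elements $a_it$, where the $a_i$ lift generators of $\fm_y$. Modulo the central nilpotent elements
$\hbar$, $\hbar t$, and $\hbar t^2$, it is commutative and finitely generated. Hence it is noetherian.
So $\bigoplus_k(\Phi^kM\cap M')t^k$ is a finitely generated module over it, and
$\Phi^kM\cap M'\subset\Phi^{k-c}M'$ for some $c$ and all $k\geq c$.
\end{proof}

\subsection{The ideal $P_L$}\label{ss-PL}
Let $L$ be a leaf, $y\in L$, and $\xi$ adapted to $y$. Let $\delta\in\tilde\fa$ be a lift of $\xi$.
Let $\Sigma\subset\C$ be the additive monoid generated by the eigenvalues of $\xi$ on $\cN_y$. All
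non-zero elements of $\Sigma$ have positive real part.

The derivation $\delta$ preserves $\fM$ and kills $\hbar$. Its eigenvalues on $\fM/\fM^2$, and hence
on the finite dimensional algebras $A/\fM^k$, lie in $\Sigma$. Let $M=J/J'$, where $J'\subset J$ are
$\delta$-stable ideals containing a power of $\hbar$. By Lemma \ref{le-AR}, each $M/\fM^kM$ is a
subquotient of some $A/\fM^l$. Therefore
\begin{equation}\label{eq-eig}
\text{the eigenvalues of $\delta$ on $M/\fM^kM$ lie in $\Sigma$.}
\end{equation}
Passing to the limit over generalized eigenspaces, we obtain
\[
\wh M=\prod_{s\in\Sigma}\wh M^s=\wh M^0\oplus\wh M^+,\qquad \wh M^+=\prod_{s\ne0}\wh M^s,
\]
and each functor $M\mapsto\wh M^s$ is exact. Eigenvalues add under multiplication, so $\wh A_n^+$ is
a closed ideal of $\wh A_n$. Define
\[
D_n=\wh A_n/\wh A_n^+\cong\wh A_n^0,\qquad D=\varprojlim D_n,
\]
\[
J_n=\ker(A\to D_n),\qquad P_L=\bigcap_nJ_n=\ker(A\to D).
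\]
Since $\xi$ is adapted, $\wh{I_L}{}^0=0$ and $\wh{R_L}{}^+=0$. Thus $D_1=\wh\cO_{L,y}$, and $J_1$ is
the preimage of $I_L$. Multiplication by $\hbar^n$ gives exact sequences
$0\to R\to A_{n+1}\to A_n\to0$, and hence exact sequences
\[
0\longrightarrow D_1\xrightarrow{\ \hbar^n\ }D_{n+1}\longrightarrow D_n\longrightarrow0 .
\]
So $\operatorname{gr}D=\wh\cO_{L,y}[\hbar]$. It follows that $D$ is a domain and that $P_L$ is
saturated and completely prime. With $J_0=A$, we also obtain \emph{symbol maps}
\[
\sigma_n:\ J_n\longrightarrow\wh\cO_{L,y},\qquad \ker\sigma_n=J_{n+1},\qquad
\sigma_{n+1}(\hbar a)=\sigma_n(a).
\]

\begin{lemma}\label{le-stable}
The ideals $J_n$ and $P_L$ are graded and $\tilde\fa$-stable, and each $\sigma_n$ intertwines the
action of $\tilde\fa$ with that of $\fa$.
\end{lemma}

\begin{proof}
A derivation maps $\fM^{k+1}$ into $\fM^k$, so the elements of $\tilde\fa$ act continuously on
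$\wh A_n$. It is enough to show that they preserve $\wh A_n^+$. For then they descend to $D$, and an
ideal stable under all $\partial_x$ is graded.

The derivation $\ad a$ preserves the ideal $\wh A_{n+1}^+$. Multiplication by $\hbar$ is an injection
$\wh A_n\to\wh A_{n+1}$ that respects the decompositions. So $\hbar^{-1}\ad a$ preserves $\wh A_n^+$.

For $x\in\ft$, the commutator $[\delta,\partial_x]$ has the form $\hbar^{-1}\ad a$. Hence the
continuous map $\wh A_n^+\to D_n$ induced by $\partial_x$ commutes with $\delta$. Its composition with
the projection to $(A_n/\fM^k)^0$, on which $\delta$ is nilpotent, factors through
$(A_n/\fM^{k+1})^+$, on which $\delta$ is invertible. So this map is zero.
\end{proof}

\begin{proposition}\label{pr-max}
$P_L$ is the largest saturated graded ideal $P$ of $A$ such that $L\subset V(P)$. In particular, it
does not depend on $y$, $\xi$, or $\delta$.
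\end{proposition}

\begin{proof}
We have $L\subset V(P_L)$ because $P_L\subset J_1$. Let $P$ be saturated and graded with
$y\in V(P)$, and suppose that $P\subset J_n$ but $P\not\subset J_{n+1}$. Then $\sigma_n(P)$ is a
non-zero $\fa$-stable subspace of $\wh\cO_{L,y}$, so it contains a unit by Lemma \ref{le-trans}. Thus
some element of $P$ maps to $\hbar^n$ times a unit in $D_{n+1}$.

Put $A'=A/P$ and $A'_k=A'/\hbar^kA'$. The ring $(\wh{A'_{n+1}})^0$ is a quotient of $D_{n+1}$ in
which $P$ maps to zero, so it is killed by $\hbar^n$. On the other hand, $A'$ is torsion-free, so
multiplication by $\hbar^n$ embeds $(\wh{A'_1})^0$ in it. The ring $(\wh{A'_1})^0$ is non-zero because
$y\in V(P)$. This is a contradiction.
\end{proof}

\section{$\T$-prime ideals}\label{sec-primes}

\subsection{The variety of $P_L$}
Keep the notation of \S\ref{ss-PL}, and put $\cM_j=\sigma_j(J_j)\cong J_j/J_{j+1}$. These are finitely
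generated $\fa$-stable $R_L$-submodules of $\wh\cO_{L,y}$, and
\[
R_L=\cM_0\subset\cM_1\subset\cM_2\subset\cdots .
\]

\begin{lemma}\label{le-rational}
The elements of $\cM_j$ are regular functions on $L$.
\end{lemma}

\begin{proof}
Choose $\eta_i\in\fa$ whose values at $y$ form a basis of $T_yL$. Then $\xi|_L=\sum g_i\eta_i|_L$,
where the $g_i\in\cO_{L,y}$ vanish at $y$. Since each $\eta_i$ preserves $\cM_j$, the derivation
$\delta$ acts by zero on $\cM_j/\fm_y\cM_j$. As $\cM_j$ is an $R_L$-module and $\xi$ acts by zero on
$T^*_yL$, it follows that $\wh\cM_j^+=0$ for all $j$. Hence $(\wh{A/J_n})^+=0$ for all $n$.

The closure of $J_n$ in $\wh A_n$ therefore contains $\wh A_n^+$. The opposite inclusion holds by the
definition of $J_n$. So $\wh{A/J_n}=D_n$, and $\sigma_j$ induces an isomorphism
$\wh\cM_j\cong\wh\cO_{L,y}$. The inclusion $\cM_0\subset\cM_j$ thus becomes an isomorphism after
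completion, and $y$ is not in the support of $\cM_j/\cM_0$. The annihilator of $\cM_j/\cM_0$ is
$\fa$-stable, so by Lemma \ref{le-trans} this support is disjoint from $L$.
\end{proof}

\begin{lemma}\label{le-integral}
Each $\cM_j$ is contained in the normalization of $R_L$.
\end{lemma}

\begin{proof}
Suppose not. Then there is a prime divisor $E$ in the normalization $\widetilde L$ of $\ov L$ along
which the elements of $\cM_j$ have maximal pole order $k>0$. By Lemma \ref{le-rational}, the image
$E'$ of $E$ is an irreducible component of $\ov L\setminus L$. Since $\ov L\cap X^\circ$ is a finite
union of leaves, either $E'=\ov{L'}$ for a leaf $L'$, or $E'\subset X^\gamma$ for some
$\gamma\in\Gamma$.

Let $e\in E$ be a general point, with image $y'\in E'$. Then $\widetilde L$ and $E$ are smooth at $e$,
the map $E\to E'$ is \'etale at $e$, and $\cM_j\cO_e=u^{-k}\cO_e$. Here $(\cO_e,\fm_e)$ is the local
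ring of $\widetilde L$ at $e$, and $u$ is a local equation of $E$. In the first case, let $\xi'$ be
adapted to $y'\in L'$ and put $I'=I_{L'}$. In the second case, put $\xi'=\partial_\gamma$ and
$I'=R_{\gamma>0}$. In both cases the following hold:

(a) $\xi'$ is tangent to $E'$, vanishes at $y'$, and acts by zero on $T^*_{y'}E'$;

(b) $I'\not\subset I_L$, and the eigenvalues of $\xi'$ on $I'/\fm_{y'}I'$ have positive real part;

(c) the eigenvalues of $\xi'$ on $\cM_j/\fm_{y'}\cM_j$ have non-negative real part.

\noindent
In the first case, (c) is \eqref{eq-eig} at the point $y'$ for the module $J_j/J_{j+1}$, which is
allowed by Lemma \ref{le-stable}. In the second case, (c) holds because $A$ has no negative
$\gamma$-weights.

The vector field $\xi'$ lifts to $\widetilde L$ and is tangent to $E$. By (a), it vanishes at $e$ and
acts by zero on $T_e^*E$. Let $c$ be the value of $\xi'(u)/u$ at $e$. The eigenvalues of $\xi'$ on
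$\fm_e^i/\fm_e^{i+1}$ are then non-negative integer multiples of $c$. The image of $I'$ in $\cO_e$ is
non-zero. Taking $i$ maximal such that it lies in $\fm_e^i$, we get a non-zero $\xi'$-equivariant map
$I'/\fm_{y'}I'\to\fm_e^i/\fm_e^{i+1}$. By (b), $\operatorname{Re}c>0$.

Finally, $\cM_j/\fm_{y'}\cM_j$ maps equivariantly onto the line $u^{-k}\cO_e/u^{-k}\fm_e$, on which
$\xi'$ acts by $-kc$. This contradicts (c).
\end{proof}

\begin{proposition}\label{pr-variety}
The $R$-module $I_L/\ov{P_L}$ is supported in the non-normal locus of $\ov L$. In particular,
$V(P_L)=\ov L$.
\end{proposition}

\begin{proof}
The normalization of $R_L$ is a finitely generated $R$-module. So by Lemma \ref{le-integral} there is
an $m$ such that $\cM_j=\cM_m$ for all $j\ge m$, that is,
\[
J_{m+i}=\hbar^iJ_m+J_{m+i+1},\qquad i\ge1 .
\]
Let $a\in J_{m+1}$ be homogeneous. We can choose successively $b_1,b_2,\ldots\in J_m$, of the same
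weight as $a$, such that $a-\sum_{i\le k}\hbar^ib_i\in J_{m+k+1}$ for all $k$. The series
$\sum_i\hbar^ib_i$ converges in $A$, and $\hbar^kA\subset J_k$ for all $k$. Hence
$a-\sum_i\hbar^ib_i\in P_L$. This shows that $\ov{P_L}=\ov{J_{m+1}}$.

Since $I_L=\ov{J_1}$, the module $I_L/\ov{P_L}$ is filtered by the modules $\ov{J_j}/\ov{J_{j+1}}$,
$1\le j\le m$. Each of them is a quotient of
\[
J_j/(\hbar J_{j-1}+J_{j+1})\cong\cM_j/\cM_{j-1},
\]
which is supported in the non-normal locus of $\ov L$ by Lemma \ref{le-integral}.
\end{proof}

\subsection{There are no other relevant $\T$-primes}

\begin{proposition}\label{pr-all}
Every relevant $\T$-prime $P$ is equal to $P_L$ for some leaf $L$.
\end{proposition}

\begin{proof}
We first show that $V(P)$ meets $X^\circ$. Otherwise $\ov P$ contains a power of
$\prod_{\gamma\in\Gamma}R_{\gamma>0}$, the empty product being $R$. Since $R$ has finitely many
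homogeneous generators, there is then a $c$ such that $R_\chi\subset\ov P$ whenever
$\chi(\gamma)\ge c$ for all $\gamma\in\Gamma$. For such $\chi$ we have $A_\chi=P_\chi+\hbar A_\chi$,
and so $A_\chi=P_\chi$ by Lemma \ref{le-noeth}. Thus $(\prod_\gamma A_{\gamma>0})^c\subset P$, which is
impossible for a relevant prime.

By Lemma \ref{le-trans}, $V(P)\cap X^\circ$ is a union of leaves. Let $L$ be one of maximal dimension,
and choose $y\in L$ such that $V(P)$ coincides with $L$ near $y$. By Proposition \ref{pr-max},
$P\subset P_L$. Put $A'=A/P$ and $A'_n=A'/\hbar^nA'$, and use the notation of \S\ref{ss-PL}.

Some power $I_L^l$ kills $\wh{A'_1}$. The eigenvalues of $\delta$ on the completion of
$I_L^i/I_L^{i+1}$ are sums of $i$ eigenvalues on $\cN_y$. So $\wh{A'_1}$ has only finitely many
eigenvalues. The same finite set works for every $\wh{A'_n}$, because $A'_n$ is filtered by copies of
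$A'_1$. Now $P_L$ maps into $\wh A_n^+$, and the real parts of the elements of $\Sigma\setminus\{0\}$
have a positive lower bound. Hence there is a $k$ such that $P_L^k$ maps to zero in $\wh{A'_n}$ for all
$n$.

Let $U$ be the image of $P_L^k$ in $A'$. The $\hbar$-torsion of the noetherian module $A'/U$ is
bounded, so $U\cap\hbar^nA'\subset\hbar U$ for some $n$. Then $U/\hbar U$ is a quotient of the image of
$U$ in $A'_n$, and this image has zero completion. Therefore
\begin{equation}\label{eq-U}
\wh{U/\hbar^jU}=0\qquad\text{for all } j .
\end{equation}

Suppose that $U\ne0$, and let $u_1,\dots,u_m$ generate $U$ as a right ideal. Since $A'$ is prime, the
map $a\mapsto(au_1,\dots,au_m)$ embeds $A'$ in $U^{\oplus m}$ as a left module. The $\hbar$-torsion of
the cokernel is bounded, so $A'\cap\hbar^jU^{\oplus m}\subset\hbar A'$ for some $j$. Thus $A'_1$ is a
subquotient of $(U/\hbar^jU)^{\oplus m}$, and $\wh{A'_1}=0$ by \eqref{eq-U}. This contradicts
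$y\in V(P)$. So $U=0$, that is, $P_L^k\subset P$. As $P$ is prime, $P=P_L$.
\end{proof}

\subsection{Proof of Theorem \ref{th-main}}
Part 1) is Proposition \ref{pr-finite}. By \S\ref{ss-PL} and Proposition \ref{pr-variety}, $P_L$ is a
completely prime $\T$-prime with $V(P_L)=\ov L$. Every $\T$-prime whose variety meets $X^\circ$ is
relevant, so Proposition \ref{pr-all} gives the rest of 2). If $L'\subset\ov L=V(P_L)$, then
$P_L\subset P_{L'}$ by Proposition \ref{pr-max}, and the converse follows by applying $V$. This proves
3). Part 4) follows from Proposition \ref{pr-variety}, the weight spaces of $A/P_L$ being separated and
complete by Lemma \ref{le-noeth}. \qed

\subsection{Proof of Theorem \ref{th-strata}}
Let $Q$ be the localization of $A_K/P_L$ at its non-zero homogeneous elements. By the stratification
theorem of Goodearl and Letzter (\cite{GL}, \cite[II.2.13]{BG}), this localization exists, and the
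stratum of $P_L$ is homeomorphic to the spectrum of the center of $Q$. Let $\Lambda$ be the group of
weights of the non-zero homogeneous central elements of $Q$.

For $0\ne a\in A/P_L$, let $\nu(a)$ be the largest $n$ with $a\in J_n/P_L$, and put
$\sigma(a)=\sigma_{\nu(a)}(a)$. By Lemma \ref{le-rational}, $\sigma(a)$ is a non-zero rational function
on $L$. Since $\operatorname{gr}D$ is a commutative domain, $\nu$ is a valuation and $\sigma$ is
multiplicative. Both extend to $\Fract(A/P_L)$. The valuation ring has uniformizer $\hbar$ and residue
field $\C(L)$. The bracket that $\hbar^{-1}[\,,\,]$ induces on $\C(L)$ extends the one on $R_L$, so it
is the Poisson bracket of $L$. By Lemma \ref{le-stable}, $\sigma$ preserves weights.

1) Let $z\ne0$ be central of weight $\chi$. Then $\sigma(z)$ is a Casimir function of weight $\chi$. It
is killed by $\partial_x$ for all $x\in\ft_L$, so $\chi$ vanishes on $\ft_L$. If $\chi=0$, then
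$\sigma(z)$ is killed by $\fa$ and is a constant $c$. In this case $z-c\hbar^{\nu(z)}$ is again central
of weight zero, and it is zero or has larger valuation. Repeating this step, we find an element of $K$
whose difference from $z$ has infinite valuation. So $z\in K$. The center of $Q$ is therefore
isomorphic to $K[\Lambda]$.

2) Let $\chi_i$ be the weight of $z_i$. For $m\in\mathbb Z^d$ put $z^m=z_1^{m_1}\cdots z_d^{m_d}$. Let
$a_1,\dots,a_p\in A$ be the lifts in the statement. They generate an $\hbar$-adically dense subalgebra
of $A$, so an element of $\Fract(A/P_L)$ that commutes with their images is central. In particular,
$z^m$ is central if $m$ is in the kernel of the skew-symmetric matrix $b=(b_{ij})$.

Let $x$ be a co-character annihilated by $\Lambda$. Then the vector $(\chi_i(x))_i$ is orthogonal to
$\ker b$. After replacing $x$ by a positive multiple, we can thus write $\chi_i(x)=\sum_jm_jb_{ji}$
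with $m\in\mathbb Z^d$. Conjugation by $z^m$ then agrees on every $z_i$, and hence on every $a_l$, with
the automorphism acting by $e^{\hbar\chi(x)}$ in weight $\chi$. The first order term in $\hbar$ gives
\[
\partial_x=\sigma(z^m)^{-1}\{\sigma(z^m),\cdot\}\qquad\text{on }\C(L).
\]
So $x\in\ft_L$. The annihilator of $\Lambda$ is spanned by co-characters, so together with 1) this
proves 2). \qed

\section{Applications to Poisson structures related to flag varieties}

\subsection{Poisson structures defined by quasitriangular $r$-matrices}\label{ss-r}
We use the setting of \cite[\S3, \S4.1]{LM}. Let $r$ be a factorizable quasitriangular $r$-matrix on
the Lie algebra $\fd$ of a connected algebraic group, with associated maps $r_\pm:\fd^*\to\fd$. Let
$\lambda$ be a transitive action of the group on a variety $Y$ whose stabilizer subalgebras $\fq_y$ are
Lagrangian, that is, $\fq_y=(r_+-r_-)(\fq_y^0)$. Then $\pi=-\lambda(r)$ is a Poisson structure. Up to
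an overall sign, the Hamiltonian vector field of a function $f$ is
\begin{equation}\label{eq-ham}
z\longmapsto\lambda_z\bigl(r_+(\lambda_z^*d_zf)\bigr)=\lambda_z\bigl(r_-(\lambda_z^*d_zf)\bigr).
\end{equation}
Let $M_\pm$ be connected closed subgroups whose Lie algebras $\fm_\pm$ contain the images of $r_\pm$.
Assume that the identity component $\T$ of $M_+\cap M_-$ is a torus preserving $\pi$. By
\cite[\S4.1]{LM},
\begin{equation}\label{eq-mm}
\fm_++\fm_-=\fd,\qquad
\fm_+\oplus\fm_-=\{(t+r_+\zeta,\ t+r_-\zeta):\ t\in\ft,\ \zeta\in\fd^*\}.
\end{equation}

\begin{proposition}\label{pr-r}
Let $y\in Y$, and let $\cN_\pm\subset T_y^*Y$ be the conormal spaces of the orbits $M_\pm y$.

1) $\cN_y=\cN_+\oplus\cN_-$;

2) For any $x_+\in\fm_+\cap\fq_y$ and $x_-\in\fm_-\cap\fq_y$, there is a vector field
$\xi=\lambda(t)+\{f,\cdot\}$, with $t\in\ft$, that vanishes at $y$ and acts on $\cN_\pm$ as
$\lambda(x_\pm)$ does. Up to sign, $f$ can be any function regular near $y$ such that
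$(r_+-r_-)(\lambda_y^*d_yf)=x_+-x_-$.
\end{proposition}

\begin{proof}
Let $x_\pm\in\fm_\pm$ satisfy $\lambda_y(x_+)=\lambda_y(x_-)$. By \eqref{eq-mm}, we can write
$x_\pm=t+r_\pm\zeta$. Then $(r_+-r_-)\zeta=x_+-x_-\in\fq_y$, so $\zeta\in\fq_y^0$, and
$\zeta=\lambda_y^*d_yf$ for some $f$. Let $\xi$ be the sum of $\lambda(t)$ and the vector field
\eqref{eq-ham}. For either sign, if $\{e_i\}$ is a basis of $\fm_\pm$, there are functions $g_i$ such
that
\begin{equation}\label{eq-xi}
\xi=\sum_ig_i\,\lambda(e_i),\qquad\sum_ig_i(y)e_i=x_\pm .
\end{equation}
In particular, $\xi(y)=\lambda_y(x_\pm)$. So $\fa(y)$ contains $T_y(M_+y)\cap T_y(M_-y)$, and the
opposite inclusion follows from \eqref{eq-ham}. The two orbits are transversal by \eqref{eq-mm}. This
proves 1).

If $x_\pm\in\fq_y$, then $\xi(y)=0$. Let $I$ be the ideal of $M_\pm y$ in $\cO_{Y,y}$. Each
$\lambda(e_i)$ preserves $I$, so \eqref{eq-xi} shows that $\xi-\lambda(x_\pm)$ maps $I$ into $\fm_yI$.
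This proves 2).
\end{proof}

Call an algebraic group action on a smooth variety \emph{contracting} if every stabilizer subalgebra
contains an element $x$ such that $\lambda(x)$ has only positive eigenvalues on the conormal space of
the orbit. By Proposition \ref{pr-r}, $Y$ is attractive if the actions of $M_+$ and $M_-$ are both
contracting.

The action of a Borel subgroup on the flag variety is contracting. Indeed, every orbit contains a fixed
point of a maximal torus, and the weights on the cotangent space at that point form a system of
positive roots.

\subsection{The four series}\label{ss-series}
Let $(\bG,\bB,\bM)$ be $(G,B,B_-)$ for the series $F_n$ and $\widetilde F_n$, and
$(G\times G,\,B\times B_-,\,G_{\rm diag})$ for the series $\F_n$ and $\widetilde\F_n$. Let $\bN$ be the
unipotent radical of $\bB$, and let $\bH$ be its maximal torus $T$ or $T\times T$. We need the
following facts from \cite[\S5, \S6]{LM}.

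(a) The manifolds $F_n$ and $\F_n$ are isomorphic to $(\bG/\bB)^n$, on which $\bG^n$ acts. The
manifolds $\widetilde F_n$ and $\widetilde\F_n$ are isomorphic to $(\bG/\bB)^{n-1}\times\bG$, on which
$\bG^{n+1}$ acts, the last two copies of $\bG$ acting on the last factor from the left and from the
right. In each case the Poisson structure is defined by a factorizable quasitriangular $r$-matrix $r'$.
Its bilinear form is the sum, with alternating signs, of copies of one form on the Lie algebra of $\bG$.

(b) Consider the following sequence of $n+1$ subgroups, which we call \emph{blocks}:
\[
\bB\ \text{in copy }1,\qquad \bG_{\rm diag}\ \text{in copies }j,j+1\ \ (1\le j<n),\qquad
\bM\ \text{in copy }n .
\]
For $\widetilde F_n$ and $\widetilde\F_n$, enlarge the next to last block by $\bB$ in copy $n+1$, and
the last block by $\bM$ in copy $n+1$. Let $M'_+$ and $M'_-$ be the products of the odd-numbered and of
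the even-numbered blocks. Their Lie algebras contain the images of $r'_+$ and $r'_-$ respectively. Their
intersection, which is $T$ or $T\times T$, preserves $r'$. The $T$-leaves are the non-empty intersections
of an $M'_+$-orbit with an $M'_-$-orbit.

Let $k\in\{n,n-1\}$ be the number of factors $\bG/\bB$. Define $Y$ by replacing each of them with
$\bG/\bN$, so that $\bH^k$ acts on $Y$ by right translations. Let $r_0$ be any element of
$\operatorname{Lie}(\bH^k)^{\otimes2}$ whose symmetric part corresponds to the following bilinear form:
the $k$ summands are orthogonal, and the form on the $j$-th one is the negative of the restriction of the
form on the $j$-th copy of $\operatorname{Lie}(\bG)$. The skew-symmetric part of $r_0$ is arbitrary.

Then $r=r'+r_0$ is a factorizable quasitriangular $r$-matrix. The stabilizers of points of $Y$ are
isotropic and of half dimension, hence Lagrangian. With $M_\pm=M'_\pm\times\bH^k$ we are in the setting of
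\S\ref{ss-r}, and the projection from $Y$ is a Poisson map. By Proposition \ref{pr-r} and (b), the
$\T$-leaves of $Y$ are the preimages of the $T$-leaves.

For $Z=\widetilde\F_{n,C}$ we replace the last factor $\bG$ of $Y$ by $\Omega_C$. This is a single orbit of
the last block, and it is closed because $C$ is semi-simple. We obtain a closed Poisson submanifold, again
denoted by $Y$.

The algebra $\C[\bG/\bN]$ is finitely generated and is graded by the dominant weights. The complement of
$\bG/\bN$ in its spectrum is the union of the fixed loci of the simple coroots of $\bH$. So $Y=X^\circ$,
where $X=\Spec\C[Y]$ and $\Gamma$ consists of the simple coroots of the $k$ copies of $\bH$, with signs
chosen so that their weights on $\C[Y]$ are non-negative.

\subsection{Proofs of Theorem \ref{th-series} and Theorem \ref{th-cell}}\label{ss-proofs}
We first prove Theorem \ref{th-series}. Enlarge each block by the copies of $\bH$ that belong to the factors
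$\bG/\bN$ on which it acts. Then each of $M_+$ and $M_-$ is a product of blocks acting on disjoint sets of
factors of $Y$. By Proposition \ref{pr-r}, $\cN_y$ is the direct sum, over all blocks, of the conormal spaces
of their orbits. For $Z=\widetilde\F_{n,C}$, the summand of the last block is divided out. The actions that
remain are those of
\begin{gather*}
\bB\times\bH\ \text{and}\ \bM\times\bH\ \text{on}\ \bG/\bN,\qquad
\bG_{\rm diag}\times\bH^2\ \text{on}\ (\bG/\bN)^2,\\
\bG_{\rm diag}\times\bB\times\bH\ \text{on}\ \bG/\bN\times\bG,\qquad
\bB\times\bB\ \text{on}\ \bG,\qquad B_-\times B_-\ \text{on}\ G .
\end{gather*}
Each of them has the same stabilizers, with the same representations on the conormal spaces of orbits, as the
action of a Borel subgroup on the flag variety of $G$ or of $\bG$. So they are contracting. By Proposition
\ref{pr-r}, $X$ is attractive at every point of $Y$. Theorem \ref{th-series} now follows from Theorem
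\ref{th-main} and the lists of $T$-leaves in \cite[Theorems 1.1--1.4]{LM}.

We now prove Theorem \ref{th-cell}. Take $X=B\bu B/B$, $\T=T$, and $\Gamma=\emptyset$. Let $y\in(G/N)^n$ lie
over $\bar y\in X$. The preimage of $X$ is obtained by fixing an orbit for every block except the last. So
$\cN_{\bar y}$, computed in $X$, is identified with the summand of $\cN_y$ that belongs to the last block.

In the stabilizer of $y$ in the last block, choose an element with positive eigenvalues on this summand. For
$1\le j\le n$, the $j$-th copy of $\fh=\operatorname{Lie}(T)$ occurs in the blocks numbered $j$ and $j+1$, and
the stabilizer in either block projects onto it. Going from $j=n$ down to $j=1$, we can therefore choose
stabilizer elements in the other blocks in such a way that the resulting $x_+$ and $x_-$ have the same
component in $\fh^n$. The covector $d_yf$ in Proposition \ref{pr-r} then vanishes on the fiber of
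$(G/N)^n\to F_n$, and we can take $f$ to be pulled back from $F_n$. The vector field $\xi$ descends to a
neighborhood of $\bar y$ in $F_n$, and restricts to $X$. Its action on $\cN_{\bar y}$ is unchanged if $f|_X$ is
replaced by an element of $\C[X]$ with the same differential at $\bar y$. So $X$ is attractive.

Let $\mu:F_n\to G/B$ be the multiplication map. By \cite[Theorem 1.1]{LM}, the $T$-leaves of $X$ are the
varieties $R^\bu_w=X\cap\mu^{-1}(B_-wB/B)$ with $w\le u_1\ast\cdots\ast u_n$, and the leaf stabilizer of
$R_w^\bu$ is the image of $1+u_1\cdots u_nw^{-1}$. The map $B_-\times X\to G/B$, $(b,z)\mapsto b\mu(z)$, is
smooth, because $\mu|_X$ is $B$-equivariant. Hence $R^\bu_{w'}$ lies in the closure of $R^\bu_w$ if and only if
$w\le w'$. Part 1) and the inequality in 2) now follow from Theorems \ref{th-main} and \ref{th-strata}.

By \cite[\S1.3]{LM} and \cite{EL}, $\C[X]$ is a symmetric Poisson-CGL extension, and it is integral in the sense
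of \cite{Mi} when the bilinear form is suitably scaled. By the main theorem of \cite{Mi}, it is the
semi-classical limit of a $T$-graded $\C[q^{\pm1}]$-form $\mathcal A$ of a CGL extension whose commutation
scalars are integer powers of $q$. Put $q=e^\hbar$, and let $A$ be obtained by completing the weight spaces of
$\mathcal A\otimes\C[[\hbar]]$. The kernel of $\mathcal A\otimes K\to A_K/P_w$ is a graded prime ideal of a CGL
extension. By Cauchon's theorem (\cite{C}, see also \cite[\S2]{LY}), the division ring of the quotient by such
an ideal is generated by homogeneous fractions that commute up to the commutation scalars of the extension. So
Part 2) of Theorem \ref{th-strata} applies and gives the equality. \qed

\subsection{Other examples}

\begin{example}
Let $\theta$ be an automorphism of $G$ preserving $B$, $T$, and the bilinear form. Let $C$ be a closed
$\theta$-twisted conjugacy class, with the Poisson structure $\pi_\theta$ of \cite[\S6.4]{LM}. When $\theta$ is an
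involution, the symmetric space $G/G^\theta$ is such a class. Here \S\ref{ss-r} applies to the twisted action of
$G\times G$ on $G$, with $M_+=B\times B_-$ and $M_-=G_{\rm diag}$. The class $C$ is a single $M_-$-orbit, and the
action of $M_+$ is contracting. So $C$ is attractive. Its $T$-leaves are the intersections $C\cap BwB_-$, where $w$
runs over a Bruhat interval $[e,m_C]$ (see \cite[\S6.4]{LM}). By Theorem \ref{th-main}, this interval indexes the
$T$-primes of every quantization of $C$. \hfill$\diamond$
\end{example}

\begin{example}\label{ex-fail}
Attractiveness cannot be replaced by the finiteness of the number of $\T$-leaves. Let $R=\C[x,y,z]$, with
$\{x,y\}=xy$ and $z$ a Casimir. Let $\T=(\C^\times)^2$ act with weights $(1,1)$, $(1,-1)$, and $(1,0)$. The
$\T$-leaves are the eight coordinate strata. Along the punctured $z$-axis, the two conormal eigenvalues of any
element of the isotropy add up to zero, so $X$ is not attractive there.

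Let $A$ be the quantization in which $z$ is central and $xy-e^\hbar yx=\hbar^2z^2$. Suppose that $P$ is a saturated
graded ideal such that $V(P)$ is the $z$-axis. Then $y^l\in\ov P$ for some $l$. Since $y^l$ spans its weight space,
$y^l\in P$. The identity
\[
xy^k-e^{k\hbar}y^kx=(1+e^\hbar+\cdots+e^{(k-1)\hbar})\,\hbar^2z^2y^{k-1}
\]
then gives $z^{2l}\in P$, a contradiction. So no $\T$-prime of $A$ corresponds to this leaf. \hfill$\diamond$
\end{example}

\end{document}
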